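# Edge Spectrum and Amplified Dyson Singularity of Disordered Rhombohedral-Stacked Su-Schrieffer-Heeger Multilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-energy spectrum of rhombohedral $N$-layer Su-Schrieffer-Heeger stacks with arbitrary interlayer coupling and bond disorder. The relation $W=N$, derived earlier for a clean stack with one weakly attached layer, is a special case of an exact counting rule. We resolve the $2N$ edge levels of a finite stack. Without disorder they form a ladder in powers of the length. With disorder their logarithms follow the Gaussian unitary ensemble. At the disordered transition where $W$ jumps from $0$ to $N$, we prove that the integrated density of states is asymptotic to $N(N+1)\sigma^2/(4\ln^2E)$, where $\sigma$ measures the disorder. This exceeds the value for $N$ uncoupled chains by a factor $(N+1)/2$, whatever the coupling strength. The full scaling function around the transition is given by a Wronskian of $N$ hyperbolic sines.

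## I. Introduction

The boundary states of a topological insulator are counted by an invariant of its bulk [1]. The simplest example is the Su-Schrieffer-Heeger (SSH) chain [2], whose winding number $W$ counts the zero modes at one end. Larger $W$ can be reached by coupling several chains [3] or by extending the hopping range. For clean extended chains the edge states [4] and their finite-size splittings [5] have been studied analytically.

Rhombohedral stacking is a particularly simple route. Lu, Zhou, Cheng and Gao [6] found $W=N$ and $2N$ zero-energy edge states in a clean $N$-layer stack. Their argument uses a low-energy expansion and an infinitesimal coupling to the first layer. It does not cover general couplings or disorder, and it does not resolve the edge levels.

Disorder is well understood for one chain. The splitting of end states is log-normal [7], and the transition carries Dyson's singularity [8–10]. Random-walk methods also give rigorous estimates of the lowest critical level [11]. In generic multichannel wires, $W$ changes by one unit at each transition, with a singularity of the single-chain type [12,13]. The rhombohedral stack differs because all $N$ units can change at once. At that point it is a zigzag graphene ribbon. Kasturirangan, Kamenev and Burnell [14] identified such ribbons as multicritical. They found from scaling arguments and numerics that the Dyson form persists at every width, up to a prefactor.

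This raises a question: how does the whole low-energy spectrum, beyond the number of zero modes, depend on $N$? We answer it in three theorems.

- Theorem 1 removes the restrictions of Ref. [6]. It is elementary, and in line with the general index theory of Ref. [15].
- Theorem 2 resolves the $2N$-fold degeneracy.
- Theorem 3, the main result, gives the critical amplitude and the scaling function for every $N$. We know of no earlier derivation of either for $N>1$.

Our starting point is due to Kotowski and Virág [16]. They related the lowest levels of a honeycomb operator to nonintersecting paths, and obtained Tracy-Widom fluctuations of the lowest level on a rhombus with gamma-distributed bonds. We work on a strip with general bounded disorder, and we solve the path problem at a finite density of paths.

## II. The disordered rhombohedral stack

The Hamiltonian of $N$ layers with $L$ cells each and open ends is

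$$
\hat H=\sum_{j,n}c^\dagger_{j,B,n}\left(\nu_{j,n}c_{j,A,n}+\omega_{j,n}c_{j+1,A,n}+t_{j,n}c_{j,A,n+1}\right)+\text{H.c.}\tag{1}
$$

All amplitudes lie in $[1/K,K]$ for some arbitrary fixed $K$. Reference [6] treats constant $\nu,\omega$, with $t_{j,1}=t'_\perp\ll t_\perp$ and all other $t_{j,n}=t_\perp$.

Multiply both orbitals of cell $(j,n)$ by $(-1)^{j+n}$. The block of $\hat H$ from sublattice $A$ to sublattice $B$ becomes

$$
(D\psi)_{j,n}=\nu_{j,n}\psi_{j,n}-\omega_{j,n}\psi_{j+1,n}-t_{j,n}\psi_{j,n+1},\tag{2}
$$

with $\psi=0$ outside the stack. The levels are $\pm E_m$, where $E_1\le E_2\le\cdots$ are the singular values of $D$. To each layer we attach the walk

$$
X_n(j)=\sum_{l\le j}\ln(\omega_{l,n}/\nu_{l,n}),
$$

interpolated linearly between integers.

We now regard the coordinate $x\in[0,L]$ as a time. A *history* is a finite sequence of moves of particles on the layers, with at most one particle per layer. A move is an entry into layer $1$, a hop $n\to n+1$, or an exit from layer $N$. Successive moves may occur at equal times. The set $S(x)$ of occupied layers is empty before the first move and after the last. Define

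$$
M_k[X]=\max_{\text{histories with }k\text{ entries}}\ \sum_n\int_0^L \mathbf 1_{n\in S(x)}\,dX_n(x),\qquad M_0=0.\tag{3}
$$

The quantity maximized, called the *weight*, is a sum of $kN$ increments of the walks. Hence $M_k$ is Lipschitz in the uniform norm.

Allowing entries and exits in arbitrary layers does not change $M_k$. To fill an empty layer $n$, move the nearest particle below it up to $n$, move the next one into the vacated layer, and so on, ending with an entry into layer $1$. All of this can be done at one instant. Exits are treated in the same way.

**Lemma.** There is a constant $C=C(k,N,K)$ such that, whenever $NL\ge k$,

$$
\Big|\sum_{m=1}^k\ln(1/E_m)-M_k[X]\Big|\le C\ln(2L).\tag{4}
$$

*Proof.* We may assume $L\ge k(N+1)$, since otherwise both terms are bounded. The product $\prod_{m\le k}E_m^{-1}$ is the norm of the matrix of $k\times k$ minors of $D^{-1}$. It therefore lies between the largest absolute minor and $(NL)^k$ times that minor.

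Because $D$ is triangular, an entry of $D^{-1}$ is a sum over paths with steps $j\to j+1$ and $n\to n+1$. A path contributes the product of its $\omega$'s and $t$'s divided by the product of the $\nu$'s at its sites. By the Lindström-Gessel-Viennot formula, a minor is a signed sum over families of $k$ disjoint paths, as in Ref. [16]. There are at most $(2L)^C$ families. Each defines a history with entries and exits in arbitrary layers, and the logarithm of its contribution equals the weight of that history up to $O(1)$. This gives the upper bound.

For the lower bound, take an optimal history and shift its $k(N+1)$ move times, in order, to distinct integers in $[1,L]$. This changes the weight by $O(1)$ and produces $k$ disjoint paths from layer $1$ to layer $N$. Disjoint paths that cross all layers keep their order. All terms in the corresponding minor thus have the same sign, and the minor is at least $e^{M_k-C}$ in absolute value. ∎

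## III. Winding number and edge spectrum

For a clean stack, the Bloch form of $D$ is triangular. Its determinant is $\prod_n(\nu_n-\omega_ne^{i\theta})$, so the winding number is the number of layers with $\omega_n>\nu_n$, for all interlayer couplings. Without translation invariance, we define $W$ as the index $\dim\ker D-\dim\ker D^T$ of the half-infinite stack $j\ge1$ [15].

**Theorem 1.** Suppose that $X_n(L)/L\to\gamma_n\neq0$ for every $n$. Then $W$ is the number of positive $\gamma_n$, whatever the $t_{j,n}$. The half-infinite stack has exactly $W$ zero modes, all exponentially localized. In the finite stack, $L^{-1}\ln(1/E_m)$ tends to the $m$th largest $\gamma_n$ for $m\le W$, and to zero for each fixed $m>W$.

*Proof.* Induction on $j+n$ shows that $D^T\phi=0$ forces $\phi=0$. The equation $D\psi=0$ is solved from layer $N$ downward by

$$
\psi_{j+1,n}=e^{-X_n(j)}\Big[\psi_{1,n}-\sum_{l\le j}e^{X_n(l)}\frac{t_{l,n}}{\omega_{l,n}}\psi_{l,n+1}\Big].\tag{5}
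$$

Assume that $\psi$ decays exponentially in layer $n+1$. If $\gamma_n>0$, every choice of $\psi_{1,n}$ gives exponential decay in layer $n$. If $\gamma_n<0$, normalizability forces the bracket to tend to zero. This fixes $\psi_{1,n}$, and the solution again decays exponentially. Each positive $\gamma_n$ therefore adds exactly one zero mode.

For the finite stack, $X_n(x)=\gamma_nx+o(L)$ uniformly on $[0,L]$. For linear walks, an optimal history fills the layers of largest positive slope throughout. So $M_k/L$ tends to the sum of the $\min(k,W)$ largest $\gamma_n$, and Eq. (4) gives the claim. ∎

When all $\gamma_n>0$, there are thus exactly $2N$ exponentially small levels. We next resolve them for statistically identical layers.

By *random bonds* we mean that the columns $(\nu_{j,n},\omega_{j,n},t_{j,n})_n$ are independent and identically distributed in $j$, with

$$
\mathbb E\ln\frac{\omega_{j,n}}{\nu_{j,n}}=\gamma_n,\qquad 
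\operatorname{Cov}\Big(\ln\frac{\omega_{j,n}}{\nu_{j,n}},\ln\frac{\omega_{j,m}}{\nu_{j,m}}\Big)=\sigma^2\delta_{nm},\qquad \sigma>0.\tag{6}
$$

**Theorem 2.** Let $L\to\infty$ at fixed $N$.

(a) For constant $\nu<\omega$ and $t_{j,n}=t_n$, the level $E_{N+1}$ stays bounded away from zero. Up to factors bounded above and below,

$$
E_m\asymp L^{2m-N-1}(\nu/\omega)^L,\qquad m=1,\dots,N.\tag{7}
$$

(b) For random bonds with all $\gamma_n=\gamma>0$, the variables $[\ln(1/E_m)-\gamma L]/(\sigma\sqrt L)$, $m\le N$, converge jointly in law. The limit is the spectrum $\lambda_1>\dots>\lambda_N$ of the Gaussian unitary ensemble (GUE), with density proportional to

$$
\prod_{a<b}(\lambda_a-\lambda_b)^2\,e^{-\sum_a\lambda_a^2/2}.\tag{8}
$$

Uncoupled layers would give $N$ equal positive levels in (a), and $N$ independent Gaussians arranged in order in (b). Any fixed interlayer coupling therefore makes the edge levels repel on a logarithmic scale.

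*Proof of (a).* Let $J$ be the $N\times N$ matrix whose only nonzero entries are $J_{n,n+1}=t_n$, and put $A=(\nu-J)/\omega$. The $(j,j')$ block of $\omega D^{-1}$ is $A^{j-j'-1}$ for $j\le j'$ and zero otherwise.

Filling in the blocks $j>j'$ by the same formula adds an operator of norm at most $\sum_{r\ge0}\|A^r\|<\infty$. The filled matrix has rank $N$ and equals $UA^{-L}U'$. Here $U$ is the column of blocks $A^{j-1}$, and $U'$ is the row of blocks $A^{L-j'}$. The $N$ singular values of each of $U$ and $U'$ lie between $1$ and a constant. Hence $1/E_{N+1}$ is bounded, and it remains to find the singular values of $A^{-L}$.

For $b\ge a$,

$$
(A^{-L})_{ab}=\Big(\frac\omega\nu\Big)^L\binom{L+b-a-1}{b-a}\prod_{a\le n<b}\frac{t_n}{\nu}.
$$

Every $k\times k$ minor is therefore $O\big((\omega/\nu)^{kL}L^{k(N-k)}\big)$. The upper right minor attains this order, because

$$
\det\Big[\frac1{(N-k+b-a)!}\Big]_{a,b=1}^k=\prod_{a=0}^{k-1}\frac{a!}{(N-k+a)!}>0 .
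$$

This gives the order of the product of the $k$ largest singular values. Dividing the orders for $k=m$ and $k=m-1$ yields Eq. (7).

*Proof of (b).* Write $X_n(Ls)=\gamma Ls+\sigma\sqrt L\,B^L_n(s)$. By Donsker's theorem and Skorokhod's representation, we may assume that $B^L$ converges uniformly on $[0,1]$ to a standard Brownian motion $B$. For $k\le N$,

$$
\frac{M_k[X]-k\gamma L}{\sigma\sqrt L}=\max\Big[\text{weight in }B^L-\frac{\gamma\sqrt L}{\sigma}\int_0^1\big(k-|S(s)|\big)\,ds\Big].
$$

Histories with $k$ entries form a compact set, and the last integral is continuous and nonnegative on it. The right side therefore converges to the largest weight among histories with $|S(s)|=k$ for almost all $s$. This is

$$
\sup_{\pi_1<\dots<\pi_k}\ \sum_{i=1}^k\int_0^1dB_{\pi_i(s)}(s),
$$

where the $\pi_i:[0,1]\to\{1,\dots,N\}$ are nondecreasing. Jointly in $k\le N$, these suprema have the law of $\lambda_1+\dots+\lambda_k$. This is Theorem 1 of Ref. [18], which builds on Ref. [17]. Equation (4) completes the proof. ∎

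## IV. Density of states at the high-winding-number transition

Let $\mathcal N_L(E)$ be the number of $E_m$ below $E$. For random bonds, the integrated density of states per column is $\mathcal N(E)=\lim_L\mathbb E\,\mathcal N_L(E)/L$. By Theorem 1, all $N+1$ phases meet at $\gamma_1=\dots=\gamma_N=0$.

**Theorem 3.** For random bonds with all $\gamma_n=0$,

$$
\boxed{\ \mathcal N(E)\sim\frac{N(N+1)}{2}\,\frac{\sigma^2}{2\ln^2E}\qquad(E\to0).\ }\tag{9}
$$

More generally, let the law of the bonds depend on a parameter $\Lambda\to\infty$, with $K$ and $\sigma$ fixed and $\Lambda\gamma_n/\sigma^2\to\mu_n$. Then, for every $h>0$,

$$
\frac{\Lambda^2}{\sigma^2}\,\mathcal N(e^{-\Lambda h})\longrightarrow-\frac12\frac{d^2}{dh^2}\ln\tau(h),\tag{10}
$$

where

$$
\tau(h)=\frac{\det\big[\partial_h^{\,a-1}\sinh(\mu_bh)\big]_{a,b=1}^N}{2^{N(N-1)/2}\prod_b\mu_b\prod_{a<b}(\mu_b^2-\mu_a^2)}.\tag{11}
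$$

Equation (11) is extended by continuity where its denominator vanishes.

The disorder need not be weak, and the interlayer amplitudes drop out entirely. For $N=1$, Eq. (9) is the known Dyson law [8–10], and Eq. (10) gives $\mu^2/(2\sinh^2\mu h)$, the form familiar from strong-disorder renormalization [19]. For two layers with equal $\mu_n=\mu$, one has $\tau\propto\sinh2\mu h-2\mu h$.

The proof has five steps. We reduce the problem to an optimization over Brownian histories and replace the optimum by a partition function. We then find the stationary state of the associated diffusion, read off the free energy, and return to zero temperature.

### A. Reduction to Brownian histories

Cutting the stack between two columns changes $D$ by rank $N$, and so changes $\mathcal N_L$ by at most $N$. The limit defining $\mathcal N$ therefore exists, and

$$
\big|\mathcal N(E)-\mathbb E\,\mathcal N_L(E)/L\big|\le N/L.\tag{12}
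$$

Fix an integer $T\ge1$ and take $L=\lfloor T\Lambda^2/\sigma^2\rfloor$. By Donsker's theorem, the walks $X_n(s\Lambda^2/\sigma^2)/\Lambda$ converge on $[0,T]$ to independent Brownian motions $B_n$ with unit variance and drifts $\mu_n$. By Eq. (4), the variables $\Lambda^{-1}\ln(1/E_k)$ converge jointly in law to

$$
\ell_k=M_k[B]-M_{k-1}[B].
$$

In particular, $\ell_1\ge\ell_2\ge\cdots$ almost surely.

To take expectations we need a uniform tail bound. Cut the stack into $q\le L$ blocks of nearly equal length. Suppose that every $X_n$ oscillates by at most $\Lambda h/(2N)$ in every block. Then $M_1\le\Lambda h/2$ in each block. By Eq. (4), no block has a level below $e^{-\Lambda h}$ once $\Lambda$ is large, so $\mathcal N_L(e^{-\Lambda h})\le N(q-1)$.

The sixth moment of each oscillation is $O(\Lambda^6/q^3)$, by Doob's inequality. A union bound gives

$$
\mathbb P\big[\mathcal N_L(e^{-\Lambda h})\ge Nq\big]\le C/q^2,
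$$

with $C$ independent of $q$ and $\Lambda$. For $q>L$ this probability is zero. By dominated convergence, all limit points of $\mathbb E\,\mathcal N_L(e^{-\Lambda h})$ lie between $\sum_k\mathbb P(\ell_k>h)$ and $\sum_k\mathbb P(\ell_k\ge h)$.

These two sums are the one-sided derivatives of $-\mathbb E\,\Psi_T(h)$, where

$$
\Psi_T(h)=\sup_{k\ge0}\big(M_k[B]-kh\big)=\sum_k\max(\ell_k-h,0).
$$

Histories can be concatenated, so $\varphi(h)=\lim_T\mathbb E\,\Psi_T(h)/T$ exists and equals the supremum over $T$. We shall prove that

$$
2\varphi(h)=\sum_n\mu_n+\frac{\tau'(h)}{\tau(h)}.\tag{13}
$$

The functions $\mathbb E\,\Psi_T/T$ are convex in $h$, so their one-sided derivatives then converge to $\varphi'(h)$. Letting $\Lambda\to\infty$ and then $T\to\infty$ in Eq. (12) gives Eq. (10).

### B. A partition function

Fix $\beta>0$ and put $\varepsilon=e^{-\beta h/N}$. Consider vectors $y_i\in\mathbb R^N$ with $y_{i+2N}=(-1)^{N-1}y_i$, obeying the Stratonovich equations

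$$
dy_i=\beta y_i\circ db_i+\varepsilon y_{i-1}\,ds,\qquad b_n=B_n,\quad b_{2N+1-n}=-B_n\quad(1\le n\le N).\tag{14}
$$

For an $N$-element set $I\subset\{1,\dots,2N\}$, let $p_I=\det(y_i)_{i\in I}$. Then

$$
dp_I=\beta p_I\circ\sum_{i\in I}db_i+\varepsilon\sum_{I'\to I}p_{I'}\,ds.\tag{15}
$$

Here $I'\to I$ means that one element advances by one step, cyclically, to a vacant position. The sign in the periodicity condition makes all these terms positive.

Label $I$ by two sets of layers, $S=I\cap\{1,\dots,N\}$ and $S'=\{n\le N:\ 2N+1-n\notin I\}$. Then

$$
\sum_{i\in I}b_i=\sum_{n\in S}B_n+\sum_{n\in S'}B_n-\sum_nB_n .
$$

A step $I'\to I$ is a hop in $S$, a hop in $S'$, a simultaneous entry, or a simultaneous exit. Write $I_0=\{N+1,\dots,2N\}$ for the state $S=S'=\emptyset$.

Let $\Xi_T$ be $e^{\beta\sum_nB_n(T)}$ times the $(I_0,I_0)$ entry of the propagator of Eq. (15) on $[0,T]$. Expanding in $\varepsilon$ expresses $\Xi_T$ as a sum, integrated over the move times, over pairs of histories with common entries and exits. A pair with $k$ entries has $2Nk$ steps and contributes

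$$
\exp\big[\beta(\text{sum of the two weights}-2kh)\big].
$$

Thus $\Xi_T\ge1$, and $\Xi_T$ is supermultiplicative over consecutive intervals. Also $\mathbb E\,\Xi_T\le e^{CT}$, since Eq. (15) is linear with constant coefficients. Kingman's theorem gives, almost surely,

$$
f_\beta(h):=\lim_TT^{-1}\ln\Xi_T=\sup_TT^{-1}\,\mathbb E\ln\Xi_T .
$$

Pairs close to two copies of a single history give $\liminf_{\beta\to\infty}\beta^{-1}\ln\Xi_T\ge2\Psi_T(h)$. Conversely, there are at most $N^q$ sequences of $q$ steps, and each has time volume $T^q/q!$. For $0<h'<h$ this gives

$$
\ln\Xi_T\le2\beta\Psi_T(h')+NTe^{-\beta(h-h')/N}.
$$

Applying Fatou's lemma to the lower bound, we conclude that

$$
2\varphi(h)\le\liminf_{\beta\to\infty}\frac{f_\beta(h)}\beta\le\limsup_{\beta\to\infty}\frac{f_\beta(h)}\beta\le2\varphi(h').\tag{16}
$$

### C. The stationary state

Write $\bar n=N+1-n$, and define an $N\times N$ matrix $Z$ by

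$$
y_{\bar a}=\sum_b(-1)^{b-1}Z_{ab}\,y_{N+b}.
$$

By Laplace expansion, $p_I/p_{I_0}$ is the minor of $Z$ with rows $\bar S$ and columns $\bar S'$.

Let $V$ be the vector field $Vy_i=y_{i-1}$. Let $R_n$ generate the scaling of $y_n$ by $e^\theta$ and $y_{2N+1-n}$ by $e^{-\theta}$. On $Z$, the field $R_n$ scales row $\bar n$ and column $\bar n$, while

$$
(VZ)_{ab}=Z_{a+1,b}+Z_{a,b+1}+\delta_{aN}\delta_{bN}-Z_{a1}Z_{1b},\tag{17}
$$

with entries outside the matrix set to zero. Both fields preserve symmetry, and Eq. (15) preserves positivity of the $p_I$. So $Z$ never leaves the open set $\Omega$ of symmetric matrices with all minors positive. Its generator is

$$
\mathcal L=\sum_n\big(\tfrac12\beta^2R_n^2+\beta\mu_nR_n\big)+\varepsilon V .
$$

Define the $2N$-periodic quantities

$$
P_i=\det(y_i,\dots,y_{i+N-1}),\qquad F_i=V\ln P_i=\frac{\det(y_{i-1},y_{i+1},\dots,y_{i+N-1})}{P_i},
$$

and set $F=\sum_{i=1}^{2N}F_i$ and $u_n=F_{n+1}-F_n$. Symmetry of $Z$ allows $S$ and $S'$ to be exchanged, which gives $F_i=F_{2-i}$.

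The function $F$ is the Grassmannian superpotential of mirror symmetry [20], restricted to symmetric matrices. Related potentials govern Brownian polymers [21]. We need three groups of identities, which we derive directly.

*Scaling.* The function $F_i$ scales as $y_{i-1}/y_i$, and $P_i/P_{i+1}$ scales as $y_i/y_{i+N}$. For $1\le n,m\le N$ this gives

$$
R_nF=2u_n,\qquad \sum_{n=1}^NR_nu_n=2\sum_{i=1}^{N+1}F_i,\qquad R_n\ln\frac{P_m}{P_{m+1}}=\delta_{nm}+\delta_{n\bar m}.\tag{18}
$$

*Shift.* Expand $y_{i-1}=F_iy_i-c_iy_{i+1}+\cdots$ in the basis $y_i,\dots,y_{i+N-1}$, with $c_i=0$ if $N=1$. Applying $V$ to the numerator of $F_i$ gives

$$
\det(y_{i-2},y_{i+1},\dots)+\det(y_{i-1},y_i,y_{i+2},\dots)=(F_{i-1}F_i-c_{i-1})P_i+c_iP_i .
$$

Hence $VF_i=F_{i-1}F_i-F_i^2+c_i-c_{i-1}$. Summing over a period and using $F_i=F_{2-i}$, we get

$$
VF=-\frac12\sum_{i=1}^{2N}(F_{i+1}-F_i)^2=-\sum_{n=1}^Nu_n^2.\tag{19}
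$$

*Divergence.* Let $\Delta_{km}$ be the minor of size $\min(k,m)$, on consecutive rows and columns, whose lower right entry is $Z_{km}$. Put $\Delta_{k0}=\Delta_{0m}=1$ and

$$
w_{km}=w_{mk}=\Delta_{km}/\Delta_{k-1,m-1}.
$$

A matrix has all minors positive if and only if all $\Delta_{km}>0$ [22]. For $k\le m$, the map from the $Z_{km}$ to the $\Delta_{km}$ is triangular, with $\partial\Delta_{km}/\partial Z_{km}=\Delta_{k-1,m-1}$. The variables $\ln w_{km}$, $k\le m$, therefore identify $\Omega$ with $\mathbb R^{N(N+1)/2}$, and

$$
d\mathfrak m:=\prod_{k\le m}d\ln w_{km}=\frac{\prod_{a\le b}dZ_{ab}}{\prod_k\Delta_{kN}},\qquad \Delta_{kN}=\frac{P_{\bar k}}{P_{N+1}}.
$$

Each $R_n$ is a translation in these variables, so it preserves $\mathfrak m$. By Eq. (17), the Lebesgue divergence of $V$ is $-(N+1)Z_{11}$, and $Z_{11}=F_{N+1}$. Since $V\ln\Delta_{kN}=F_{\bar k}-F_{N+1}$, we obtain

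$$
\operatorname{div}_{\mathfrak m}V=-\sum_{i=1}^{N+1}F_i.\tag{20}
$$

We claim that the following density with respect to $\mathfrak m$ is stationary:

$$
\varrho=\prod_{n=1}^N\Big(\frac{P_n}{P_{n+1}}\Big)^{\mu_{\bar n}/\beta}\exp\Big(-\frac{\varepsilon F}{2\beta^2}\Big).\tag{21}
$$

By Eq. (18), $a_n:=\beta R_n\ln\varrho=\mu_n+\mu_{\bar n}-\varepsilon u_n/\beta$. The adjoint generator gives

$$
\frac{\mathcal L^*\varrho}{\varrho}=\frac12\sum_n\big[(a_n-\mu_n)^2-\mu_n^2\big]-\varepsilon V\ln\varrho+\frac\beta2\sum_nR_na_n-\varepsilon\operatorname{div}_{\mathfrak m}V .
$$

The first term equals

$$
-\frac\varepsilon\beta\sum_n\mu_{\bar n}u_n+\frac{\varepsilon^2}{2\beta^2}\sum_nu_n^2 ,
$$

which is $\varepsilon V\ln\varrho$ by Eq. (19). The third term equals $-\varepsilon\sum_{i=1}^{N+1}F_i$ by Eq. (18), and it cancels the fourth by Eq. (20). Thus $\mathcal L^*\varrho=0$.

We show next that $\varrho$ is normalizable. Stationarity then follows from Echeverría's theorem [23]. For a diffusion with smooth coefficients that never leaves $\Omega$, it states that a probability measure $\pi$ is stationary if $\int\mathcal Lg\,d\pi=0$ for all $g\in C_c^\infty(\Omega)$.

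### D. The free energy

For $k<N$, let $\Delta^+_{km}$ be $\Delta_{km}$ with row $k$ replaced by row $k+1$, and put $\Delta^+_{k0}=0$. The definition of $F_i$ gives

$$
F_{N+1}=w_{11},\qquad F_1=1/w_{NN},\qquad F_{\bar k}=\Delta^+_{kN}/\Delta_{kN}\quad(1\le k<N).
$$

The Desnanot-Jacobi identity for $m>k$, and the three-term Plücker relation for $m\le k$, both read

$$
\Delta^+_{km}\Delta_{k,m-1}-\Delta_{km}\Delta^+_{k,m-1}=\Delta_{k+1,m}\Delta_{k-1,m-1}.
$$

Dividing by $\Delta_{km}\Delta_{k,m-1}$ and summing over $m$ gives $F_{\bar k}=\sum_{m=1}^Nw_{k+1,m}/w_{km}$.

Now substitute $\ln w_{km}=\beta\big[(k+m-1)h/N-2\xi_{km}\big]$, with $\xi$ symmetric. Then

$$
\varepsilon F=e^{-2\beta\xi_{11}}+e^{-2\beta(h-\xi_{NN})}+2\sum_{k=1}^{N-1}\sum_{m=1}^Ne^{-2\beta(\xi_{k+1,m}-\xi_{km})}.\tag{22}
$$

Also $\ln\Delta_{kN}=\beta(kh-2r_k)$, where $r_k=\sum_{l=1}^k\xi_{l,N-k+l}$ and $r_0=0$. Up to a factor independent of $h$, the total mass of $\varrho$ is

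$$
\mathcal Z_\beta(h)=\int\exp\Big[\sum_k\mu_k(h-2r_k+2r_{k-1})-\frac{\varepsilon F}{2\beta^2}\Big]\prod_{k\le m}d\xi_{km}.\tag{23}
$$

Let $\Gamma_h$ be the bounded polytope

$$
\xi_{11}\ge0,\qquad \xi_{km}\le\xi_{k+1,m},\qquad \xi_{NN}\le h .
$$

If $\xi$ lies outside $\Gamma_h$, let $v(\xi)$ be the largest violation of these inequalities. Then $v\ge c|\xi|-C$ for some $c>0$, and

$$
\frac{\varepsilon F}{2\beta^2}\ge\frac{e^{2\beta v}}{2\beta^2}\ge v^2.\tag{24}
$$

So $\mathcal Z_\beta$ and the stationary mean $\langle F\rangle$ are finite.

Start $Z$ in its stationary law, independently of $B$, with $p_{I_0}(0)=1$. Then

$$
T^{-1}\ln p_{I_0}(T)\to f_\beta-\beta\sum_n\mu_n .
$$

The lower bound follows by keeping only the $I_0$ component of the initial vector. For the upper bound, evolve the basis vector $I_0$ from time $-1$ to time $0$. The result has all components positive, so a finite random multiple of it dominates the initial vector.

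Each ratio $P_i/p_{I_0}$ is stationary. All the $T^{-1}\ln P_i(T)$ therefore have this same limit in probability. On the other hand, the noise cancels in the sum over $i$:

$$
d\sum_{i=1}^{2N}\ln P_i=\varepsilon F\,ds .
$$

The ergodic theorem then gives $2N\big(f_\beta-\beta\sum_n\mu_n\big)=\varepsilon\langle F\rangle$.

In the variables $w$, the density (21) depends on $h$ only through $\varepsilon$. Hence $\partial_h\ln\mathcal Z_\beta=\varepsilon\langle F\rangle/(2N\beta)$, and

$$
\frac{f_\beta(h)}\beta=\sum_n\mu_n+\partial_h\ln\mathcal Z_\beta(h).\tag{25}
$$

Extracting a growth rate from the normalization of a stationary Riccati law follows the strategy used in Ref. [13] for a different disorder ensemble.

### E. The zero-temperature limit

As $\beta\to\infty$, the term $\varepsilon F/(2\beta^2)$ tends to zero inside $\Gamma_h$ and to infinity outside. By Eq. (24) and dominated convergence,

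$$
\mathcal Z_\beta(h)\to\int_{\Gamma_h}\exp\Big[\sum_k\mu_k(h-2r_k+2r_{k-1})\Big]\prod_{k\le m}d\xi_{km}.\tag{26}
$$

The diagonals of $\xi$ form a Gelfand-Tsetlin pattern with row sums $r_k$ and top row in $[0,h]$. The sum of $\prod_kx_k^{r_k-r_{k-1}}$ over integer patterns with top row $\lambda$ is the Schur polynomial $s_\lambda(x)$. Macdonald's identity [24] states that, for every integer $Q\ge0$,

$$
\sum_{\lambda_1\le Q}s_\lambda(x_1,\dots,x_N)=\frac{\det\big[x_b^{a-1}-x_b^{Q+2N-a}\big]_{a,b=1}^N}{\prod_b(1-x_b)\prod_{a<b}(x_a-x_b)(x_ax_b-1)}.
$$

Put $x_b=e^{-2\eta\mu_b}$ with $\eta=h/Q$, multiply by $\eta^{N(N+1)/2}e^{h\sum_n\mu_n}$, and let $Q\to\infty$. The left side is a Riemann sum for the integral in Eq. (26). On the right, the matrix entries are

$$
2x_b^{(Q+2N-1)/2}\sinh\big[\mu_b\big(h+\eta(2N+1-2a)\big)\big].
$$

Successive differences in $a$ turn the determinant into the Wronskian, and the limit is Eq. (11). Thus $\mathcal Z_\beta(h)\to\tau(h)$.

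By Eq. (22), the exponent in Eq. (23) is jointly concave in $(h,\xi)$. Prékopa's theorem states that integrating out variables preserves log-concavity [25], so $\ln\mathcal Z_\beta$ is concave in $h$. Its derivative therefore converges to $\tau'/\tau$.

By Eq. (25), $f_\beta/\beta$ tends to the right side of Eq. (13), which is continuous in $h$. The first inequality in Eq. (16) bounds $2\varphi$ above by this function. The last, with $h\downarrow h'$, bounds it below by the same function. This proves Eq. (13), and hence Eq. (10).

Finally, at $\mu=0$ the integral in Eq. (26) is the volume of $\Gamma_h$, which is proportional to $h^{N(N+1)/2}$. Taking $h=1$ and $\Lambda=|\ln E|$ in Eq. (10) gives Eq. (9). ∎

## V. Summary

We have extended the relation $W=N$ for rhombohedral SSH multilayers to a description of the low-energy spectrum at arbitrary interlayer coupling and with bond disorder. There are three findings.

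(i) The winding number counts the layers with $\gamma_n>0$, and these same numbers are the decay rates of the edge levels with length.

(ii) The $2N$ edge levels of a finite stack split. They form the ladder (7) in the clean case, and their logarithms obey the GUE law (8) for random bonds.

(iii) Where $W$ jumps by $N$, the Dyson singularity is $N(N+1)/2$ times that of one chain. This factor is the dimension of the polytope $\Gamma_h$. Equations (10) and (11) give the whole scaling region.

The winding number cannot distinguish the stack from $N$ uncoupled chains, whereas (ii) and (iii) do. The proofs take $N$ fixed and the amplitudes positive, bounded and bounded away from zero. The statistical results also require the covariance (6). Unequal variances, correlated layers and additional interlayer bonds remain open.

## References

[1] M. Z. Hasan and C. L. Kane, Rev. Mod. Phys. **82**, 3045 (2010).

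[2] W. P. Su, J. R. Schrieffer, and A. J. Heeger, Phys. Rev. Lett. **42**, 1698 (1979).

[3] A. Abdelwahab, arXiv:2504.18228.

[4] P. A. Grizzi, A. A. Aligia, and P. Roura-Bas, arXiv:2604.20561.

[5] N. G. Jones, R. Thorngren, and R. Verresen, arXiv:2211.15690.

[6] F. Lu, A. Zhou, S. Cheng, and Gao Xianlong, arXiv:2511.08167.

[7] P. W. Brouwer, M. Duckheim, A. Romito, and F. von Oppen, Phys. Rev. Lett. **107**, 196804 (2011).

[8] F. J. Dyson, Phys. Rev. **92**, 1331 (1953).

[9] T. P. Eggarter and R. Riedinger, Phys. Rev. B **18**, 569 (1978).

[10] M. Kotowski and B. Virág, Commun. Math. Phys. **352**, 905 (2017).

[11] D. Markovic and H. Schulz-Baldes, arXiv:2609.28688.

[12] P. W. Brouwer, C. Mudry, and A. Furusaki, Phys. Rev. Lett. **84**, 2913 (2000).

[13] A. Grabsch and C. Texier, arXiv:1506.05322.

[14] S. Kasturirangan, A. Kamenev, and F. J. Burnell, *Disordered graphene ribbons as topological multicritical systems*, arXiv:2208.05529.

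[15] G. M. Graf and J. Shapiro, Commun. Math. Phys. **363**, 829 (2018).

[16] M. Kotowski and B. Virág, *Tracy-Widom fluctuations in 2D random Schrödinger operators*, arXiv:1803.11208.

[17] Yu. Baryshnikov, Probab. Theory Relat. Fields **119**, 256 (2001); N. O'Connell and M. Yor, Electron. Commun. Probab. **7**, 1 (2002).

[18] F. Benaych-Georges and C. Houdré, arXiv:1312.3301.

[19] D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[20] T. Eguchi, K. Hori, and C.-S. Xiong, Int. J. Mod. Phys. A **12**, 1743 (1997); R. Marsh and K. Rietsch, Adv. Math. **366**, 107027 (2020).

[21] N. O'Connell, Ann. Probab. **40**, 437 (2012).

[22] M. Gasca and J. M. Peña, Linear Algebra Appl. **165**, 25 (1992).

[23] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), Chap. 4, Theorem 9.17.

[24] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Sec. I.5, Example 16.

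[25] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
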